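\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[linesnumbered,boxruled]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\hybrid}{\ensuremath{\mathsf{Hybrid}}\xspace}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOmega}{\tilde{\Omega}}
\newcommand{\tTheta}{\tilde{\Theta}}
\newcommand{\td}{\tilde{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\hop}{hop}

\title{Tight Bounds for Diameter, Radius and Eccentricities\\ in the HYBRID Distributed Model}
\author{Claude}
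\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \hybrid model, a network has unlimited bandwidth along its own edges, and each node can also exchange a few short messages per round with arbitrary nodes. Kuhn and Schneider showed in PODC '20 that computing the exact diameter of an $n$-node network takes $\tOmega(n^{1/3})$ rounds, and that $\tO(n^{1/2})$ rounds suffice by solving All-Pairs Shortest Paths (APSP).

We close this gap, and do so at every edge density. On graphs with $n$ nodes and at most $m$ edges, where $m\ge 2n$, the round complexity of computing the diameter, the radius, or all eccentricities is
\[
\tTheta\big(\min\{m^{1/3},\,n^{1/2}\}\big).
\]
The lower bound holds for randomized algorithms on unweighted graphs, and the algorithm is deterministic and handles weights. Thus the diameter is as hard as APSP in general, and polynomially easier than APSP in sparse graphs.

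For weighted graphs we also determine the complexity, as a function of $n$, of every constant approximation ratio other than $2$. For the diameter and the radius it is $\tTheta(n^{1/2})$ below $3/2$, $\tTheta(n^{1/3})$ on $[3/2,2)$, and polylogarithmic above $2$. For eccentricities the same holds with $5/3$ in place of $3/2$. Away from the thresholds, our bounds are tight in $m$ as well. As a by-product, we obtain a deterministic algorithm for exact weighted APSP in the optimal $\tO(n^{1/2})$ rounds.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the diameter, the radius and the eccentricities of a network in the \hybrid model. These parameters tell us how far apart the nodes can be, and which nodes are best placed to serve all the others. Each of them depends on all pairwise distances, although a node has to output only a single number. It is therefore natural to ask whether they can be found faster than the distances themselves.

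We answer this question with matching upper and lower bounds. The answer depends on the number of edges. With $n^{3/2}$ edges or more, nothing is gained over computing all distances. Below that density, the complexity falls as the cube root of the number of edges. We then show how much further it falls when an approximation is enough.

\paragraph{Hybrid Networks.} The \hybrid model of Augustine, Hinnenthal, Kuhn, Scheideler and Schneider~\cite{AHKSS20} describes systems with two kinds of links, such as phones that have both short-range radios and a cellular connection. Neighbors in a graph $G$ may exchange arbitrarily long messages. In addition, each node may send and receive $O(\log n)$ short messages per round over a global network. The graph $G$ is also the input. APSP takes $\tTheta(\sqrt n)$ rounds\footnote{We use $\tO$, $\tOmega$ and $\tTheta$ to suppress factors polylogarithmic in $n$. Throughout, $\eps$ and $\delta$ are small positive constants, and w.h.p.\ means with probability at least $1-n^{-c}$ for any desired constant $c$.} in this model~\cite{AHKSS20,KS20}. The lower bound holds already on trees, because a node must receive its long output through a small neighborhood.

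\paragraph{The Diameter in \hybrid.} An argument about the length of the output says nothing about the diameter. Kuhn and Schneider~\cite{KS20} instead reduced from set disjointness, and proved a lower bound of $\tOmega(n^{1/3})$ rounds for the exact diameter. Anagnostides and Gouleakis~\cite{AG21} proved the same bound for the radius. To our knowledge, neither these bounds nor the $\tO(\sqrt n)$ upper bound given by APSP have been improved since. Faster exact algorithms are known for special topologies~\cite{FHS20,CHLS24}, but not in the worst case over graphs with $O(n)$ edges.

\paragraph{Approximation.} In weighted graphs, $\tOmega(n^{1/3})$ rounds are needed for a $(2-\eps)$-approximation of the diameter~\cite{KS20} and for a $(3/2-\eps)$-approximation of the radius~\cite{AG21}. Single-Source Shortest Paths (SSSP) algorithms give ratio $2$ in $\tO(n^{1/3})$ rounds~\cite{CLP21a} and ratio $2+\eps$ in $\tO(1)$ rounds~\cite{Sch23,CHLS24}. Ratio $3/2$ for the diameter was achieved in $\tO(n^{1/3})$ rounds when the maximum degree is polylogarithmic~\cite{AG21}. In general weighted graphs, however, APSP was the fastest known method for every ratio below $2$.

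\paragraph{Roadmap.} The rest of this section states our results and outlines their proofs. Section~\ref{sec:prelim} fixes the model and the basic tools. Section~\ref{sec:exact} proves the lower and upper bounds for exact computation, and Section~\ref{sec:approx} does the same for approximation.

\subsection{Our Contributions}

All of our lower bounds apply to randomized algorithms that have shared randomness and succeed with probability $2/3$. Table~\ref{tab:results} summarizes the results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Ratio for diameter or radius & Ratio for eccentricities & Rounds\\
\hline
$1\le\alpha<3/2$ & $1\le \alpha<5/3$ & $\tTheta(\min\{m^{1/3},n^{1/2}\})$\\
$3/2<\alpha<2$ & $5/3<\alpha<2$ & $\tTheta(\min\{m^{1/4},n^{1/3}\})$\\
$\alpha>2$ & $\alpha>2$ & $\tO(1)$\\
\hline
\end{tabular}
\caption{Weighted graphs with $n$ nodes and at most $m$ edges, for $m\ge 2n$ and constant $\alpha$. The last row follows from earlier work (see Appendix~\ref{app:two}). When $m$ is unrestricted, the ratios $3/2$ and $5/3$ themselves take $\tTheta(n^{1/3})$ rounds.}
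\label{tab:results}
\end{table}

\subsubsection{Exact Diameter, Radius and Eccentricities}

\paragraph{Lower Bound.} Our first result raises the lower bounds of~\cite{KS20,AG21} to the complexity of APSP.

\begin{restatable}{theorem}{exactLB}\label{thm:exactLB}
Let $m\ge 2n$. Computing the diameter, or the radius, of unweighted graphs with $n$ nodes and at most $m$ edges requires $\Omega(\min\{m^{1/3},n^{1/2}\}/\log^2 n)$ rounds in \hybrid.
\end{restatable}

To defeat a $T$-round algorithm, one places two inputs at opposite ends of a bundle of paths with about $T$ hops each, so that they can only interact through the global network. There is room for $n/T$ paths, and the global network carries $\tO(nT)$ bits. Storing one input bit for each \emph{pair of paths} gives $(n/T)^2$ bits, and hence $T\approx n^{1/3}$. We store one bit for each pair consisting of a \emph{node and a path}. This gives $n^2/T$ bits, and hence $T\approx n^{1/2}$. The diameter of the resulting graph encodes the tribes function rather than set disjointness, and tribes also has linear communication complexity.

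\paragraph{Upper Bound.} The lower bound is tight for every $n$ and $m$.

\begin{restatable}{theorem}{exactUB}\label{thm:exactUB}
There is a deterministic \hybrid algorithm that computes all eccentricities, the diameter and the radius of a weighted graph in $\tO(\min\{m^{1/3},n^{1/2}\})$ rounds.
\end{restatable}

Let $T=m^{1/3}$. When $T$ is well below $\sqrt n$, a node may be unable to learn its own distances. We still compute every distance, but not necessarily near its endpoints. We cover the graph by regions of weak diameter $\tO(T)$. By pooling the bandwidth of its nodes, a region of size $\sigma$ can exchange about $\sigma T$ words with the rest of the graph. Long paths leave the region through $O(\sigma/T)$ portals, and we first compute the distances between all portals.

The distances from a region to its portals can be described either by a table with $O(\sigma^2/T)$ entries or by a list of at most $m=T^3$ edges. The geometric mean of these two sizes is $O(\sigma T)$, so every region can afford to publish the shorter description. Regions of similar size then form teams with about $T^2$ nodes. A team can receive about $T^3=m$ words, which is enough to read the descriptions of all regions that are no larger than its own. It computes the distances from its nodes to all those regions and reports only the maxima.

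The dense case of the algorithm also derandomizes the APSP bound of~\cite{KS20}. The previous deterministic algorithms with this running time had stretch $1+\eps$ on unweighted graphs and $O(\log n/\log\log n)$ on weighted graphs~\cite{AG21,CHLS24}.

\begin{restatable}{corollary}{detAPSP}\label{cor:apsp}
Exact weighted APSP can be solved deterministically in $\tO(\sqrt n)$ rounds in \hybrid.
\end{restatable}

\subsubsection{Approximations}

\paragraph{Lower Bounds.} Weights turn the additive gap behind Theorem~\ref{thm:exactLB} into a multiplicative one.

\begin{restatable}{theorem}{approxLB}\label{thm:approxLB}
Let $m\ge 2n$, and consider weighted graphs with $n$ nodes and at most $m$ edges.
\begin{enumerate}
\item[(i)] A $(3/2-\eps)$-approximation of the diameter or of the radius, or a $(5/3-\eps)$-approximation of all eccentricities, requires $\Omega(\min\{m^{1/3},n^{1/2}\}/\log^2 n)$ rounds in \hybrid.
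\item[(ii)] A $(2-\eps)$-approximation for any of the three problems requires $\Omega(\min\{m^{1/4},n^{1/3}\}/\log^2 n)$ rounds in \hybrid.
\end{enumerate}
\end{restatable}

For the diameter, part (ii) is the argument of~\cite{KS20} with the number of edges taken into account.

\paragraph{Upper Bounds.} The ratios in part (i) cannot be increased. As soon as they are reached, the complexity in terms of $n$ drops to the bound of part (ii).

\begin{restatable}{theorem}{denseUB}\label{thm:denseUB}
There is a deterministic \hybrid algorithm that computes a $3/2$-approximation of the diameter and the radius, and a $5/3$-approximation of all eccentricities, of a weighted graph in $\tO(n^{1/3})$ rounds.
\end{restatable}

\begin{restatable}{theorem}{sparseUB}\label{thm:sparseUB}
There is a randomized \hybrid algorithm that computes a $(3/2+\eps)$-approximation of the diameter and the radius, and a $(5/3+\eps)$-approximation of all eccentricities, of a weighted graph in $\tO(m^{1/4})$ rounds w.h.p.
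\end{restatable}

Theorem~\ref{thm:denseUB} rests on the following observation. For any $u$ and $v$, either $d(u,v)$ can be found over the local network, or a shortest path between them contains a portal. In the second case, if $u$ or $v$ is close to a portal, then that portal can stand in for it. If both are far from all portals, then this alone shows that $d(u,v)$ is large. For Theorem~\ref{thm:sparseUB}, we replace the portals by $\tO(\sqrt m)$ sources, chosen as in the sequential algorithms of~\cite{RV13,CLRSTV14}, and use approximate distances.

\paragraph{Remaining Cases.} We do not settle the ratio exactly $2$, which was asked about in~\cite{CLP21a,CLP21b}. At the ratios $3/2$ and $5/3$ themselves, our bounds match only for $m=\Omega(n^{4/3})$. Our lower bounds for approximation use weights, and part (i) fails without them, since a $(1+\eps)$-approximation then takes $\tO(n^{1/3})$ rounds~\cite{CLP21a}.

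\subsection{Further Related Work}

\paragraph{\hybrid.} Pooling the global bandwidth of nearby nodes is the idea behind the helper sets of~\cite{KS20} and the deterministic broadcast algorithms of~\cite{AG21,CHL23}. We use the algorithm of Chang, Hecht and Leitersdorf~\cite{CHL23} as a subroutine, and we apply the same kind of load balancing to regions of unequal sizes. Our computation of distances between portals is a deterministic version of the tiered oracle method of Censor-Hillel, Leitersdorf and Polosukhin~\cite{CLP21a}. Hybrid networks with limited local bandwidth have also been studied, for example for distances in very sparse graphs~\cite{FHS20} and for spanning trees~\cite{HKI26}.

\paragraph{Distance Parameters in Other Models.} In \congest, the diameter and the radius take $\tOmega(n)$ rounds, even in sparse graphs~\cite{FHW12,ACK16}. Our hard instance combines the orthogonal vectors graph of Roditty and Vassilevska Williams~\cite{RV13}, the bit gadget of Abboud, Censor-Hillel and Khoury~\cite{ACK16}, and the long paths of~\cite{KS20}. The ratios $3/2$ and $5/3$ are familiar from~\cite{RV13,CLRSTV14,ACK16}. Ancona, Censor-Hillel, Dalirrooyfard, Efron and Vassilevska Williams~\cite{ACDEV20} introduced tribes to \congest lower bounds, in order to prove the hardness of $(2-\eps)$-approximating the weighted radius.

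\paragraph{Heterogeneous Machines.} Assigning pairs of regions to teams is related to computing a Cartesian product on machines of unequal bandwidth, as in the weighted HyperCube algorithm of Hu, Koutris and Blanas~\cite{HKB21}. In our setting the items also have unequal sizes and cannot always be split.

\section{Preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ is simple, connected and undirected, with $n$ nodes and $m$ edges. Its weights are positive integers bounded by a polynomial in $n$, and we assume that $n$ exceeds a sufficiently large constant. We write $d(u,v)$ for the weighted distance and $\hop(u,v)$ for the distance when weights are ignored. The distance to a set is the distance to its closest member. The \emph{weak diameter} of a set is the largest value of $\hop(u,v)$ over its members. A \emph{word} is $O(\log n)$ bits, logarithms are binary, and $[k]=\{1,\dots,k\}$.

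\paragraph{Model Definitions.}

\begin{definition}[\hybrid model~\cite{AHKSS20}]
The nodes have the identifiers $1,\dots,n$. Each node initially knows $n$, its identifier, and its incident edges with their weights. Computation is free, and communication proceeds in synchronous rounds. In a round, a node may send a message of any length to each neighbor (the \emph{local network}), and up to $\kappa=O(\log n)$ messages of one word to arbitrary nodes (the \emph{global network}). If more than $\kappa$ global messages are addressed to a node, an adversary chooses which $\kappa$ of them arrive.
\end{definition}

\paragraph{Communication Primitives.} We use the following broadcast and aggregation algorithms. In the cited papers their running time is given by a graph parameter that is always $O(\sqrt k)$.

\begin{theorem}[\cite{CHL23,CHLS24}]\label{thm:broadcast}
Any $k$ words, placed arbitrarily in $G$, can be made known to all nodes deterministically in $\tO(\sqrt k)$ rounds. If every node holds a vector of $k$ words, then the coordinatewise minimum, maximum or sum of these vectors can be made known to all nodes within the same bound.
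\end{theorem}

In particular, we may assume that all nodes know $m$. For point-to-point communication we use a shared table. A \emph{request} is either a \emph{write} of a value under a key, or a \emph{read} of a key, where keys and values have $\tO(1)$ words. In an \emph{access} to the table, the nodes issue a batch of requests. Each read returns the combination of all values written under its key in that batch, with respect to a fixed associative and commutative operation. The operation is the maximum unless we say otherwise.

\begin{restatable}{lemma}{tableLemma}\label{lem:table}
Let $h\le n^{O(1)}$ be known to all nodes. An access in which every node issues at most $h$ requests takes $\tO(h)$ rounds, deterministically. Also, the members of any set $S\subseteq V$ can be numbered $1,\dots,|S|$ in $\tO(1)$ rounds.
\end{restatable}

The proof is a standard use of sorting networks and appears in Appendix~\ref{app:table}.

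\paragraph{Problem Definitions.}

\begin{definition}[Eccentricities, Diameter and Radius]
The \emph{eccentricity} of $v$ is $\ecc(v)=\max_u d(v,u)$. The \emph{diameter} is $D=\max_v\ecc(v)$ and the \emph{radius} is $R=\min_v\ecc(v)$. In the three corresponding problems, each node $v$ outputs $\ecc(v)$, $D$ or $R$, respectively. An \emph{$\alpha$-approximation} of a number $x$ is a number in $[x/\alpha,x]$.
\end{definition}

Note that $R\le\ecc(v)\le D\le 2R$. By Theorem~\ref{thm:broadcast}, an $\alpha$-approximation of all eccentricities yields $\alpha$-approximations of $D$ and $R$ in $\tO(1)$ more rounds. In APSP, each node $v$ outputs $d(v,u)$ for all $u$.

\paragraph{Communication Complexity.} Alice holds a matrix $x\in\{0,1\}^{M\times N}$ and Bob holds a matrix $y\in\{0,1\}^{M\times N}$, where $M,N\ge2$. Row $i$ is \emph{hit} if $x_{ij}=y_{ij}=1$ for some $j$.

\begin{theorem}[\cite{KS92,Raz92,JKS03,JKR09}]\label{thm:cc}
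Deciding whether some row is hit, and deciding whether every row is hit, each require $\Omega(MN)$ bits of communication, for public-coin protocols with error at most $1/3$.
\end{theorem}

The first problem is set disjointness~\cite{KS92,Raz92} and the second is tribes~\cite{JKS03}. The bound for tribes with arbitrary $M$ and $N$ is the depth-two case of the theorem of Jayram, Kopparty and Raghavendra~\cite{JKR09} on general AND-OR trees; see also~\cite{LS10}.

\section{Exact Diameter, Radius and Eccentricities}\label{sec:exact}

We prove Theorem~\ref{thm:exactLB} in Section~\ref{sec:exactLB}, and Theorem~\ref{thm:exactUB} together with Corollary~\ref{cor:apsp} in Section~\ref{sec:exactUB}.

\subsection{Lower Bound}\label{sec:exactLB}

\exactLB*

We use the simulation argument of~\cite{KS20}, in a form that does not charge for the nodes at Alice's end. This will let us pad a small hard instance to $n$ nodes.

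\begin{lemma}\label{lem:simulation}
Let $G(x,y)$ be a family of weighted graphs on $[n]$. Suppose that each node has a fixed \emph{height} in $\{0,\dots,L\}$, where $L\ge2$, and that the heights of adjacent nodes differ by at most one. Suppose also that the weighted edges within height $0$ depend only on $x$, those within height $L$ depend only on $y$, and all others are fixed. Let $n_+$ be the number of nodes of positive height.

Then Alice and Bob can simulate $t\le L/2$ rounds of any \hybrid algorithm on $G(x,y)$ using $O(t\,n_+\log^2 n)$ bits, so that Alice learns the state of every node of height $0$.
\end{lemma}

\begin{proof}
The nodes take their random bits from the public coins. We order global messages by their senders, and let an overloaded node receive the first $\kappa$ messages.

Let $V^A_s$ be the set of nodes of height at most $L-1-s$, and let $V^B_s$ be the set of nodes of height at least $s+1$. We maintain that after $s$ rounds Alice knows the states of $V^A_s$ and Bob knows the states of $V^B_s$. This holds for $s=0$.

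Let $s<t$, so that $V^A_s\cup V^B_s=V$. All neighbors of $V^A_{s+1}$ lie in $V^A_s$, and all neighbors of $V^B_{s+1}$ lie in $V^B_s$. Hence the local messages of round $s+1$ need no communication. Bob sends Alice all global messages whose senders are outside $V^A_s$. These senders have positive height, so there are at most $\kappa n_+$ such messages. For each node of $V^B_{s+1}$, Alice sends Bob the first $\kappa$ global messages addressed to it from outside $V^B_s$. These receivers have positive height, so again there are at most $\kappa n_+$ messages. Both players can now perform round $s+1$. Finally, $V^A_t$ contains all nodes of height $0$.
\end{proof}

\paragraph{The graphs.} Let $i_t$ denote bit number $t$ of $i-1$, for $i\in[M]$ and $t\in[\lceil\log M\rceil]$. Let $\Lambda$ be the disjoint union of $[N]$, $[\lceil\log M\rceil]\times\{0,1\}$ and $\{*_A,*_B\}$. For $i\in[M]$, define subsets of $\Lambda$ by
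\begin{align*}
A_i&=\{j\mid x_{ij}=1\}\cup\{(t,i_t)\mid t\in[\lceil\log M\rceil]\}\cup\{*_A\},\\
B_i&=\{j\mid y_{ij}=1\}\cup\{(t,1-i_t)\mid t\in[\lceil\log M\rceil]\}\cup\{*_B\}.
\end{align*}
Distinct indices differ in some bit. Therefore $A_i\cap B_k$ is empty if and only if $i=k$ and row $i$ is not hit.

The graph $F_L$ has a path $c_j^0,\dots,c_j^L$, called a \emph{wire}, for every $j\in\Lambda$. The nodes $c^0_j$ form a clique, and so do the nodes $c^L_j$. For every $i\in[M]$, there is a node $a_i$ adjacent to $c_j^0$ for all $j\in A_i$, and a node $b_i$ adjacent to $c^L_j$ for all $j\in B_i$. If $L\ge1$, we also allow any number of \emph{padding} nodes, each adjacent only to $c^0_{*_B}$. The graph $F_L^+$ is $F_L$ together with a path $z_0,\dots,z_{L+1}$, called the \emph{tail}, where $z_0$ is adjacent to every $a_i$.

We give $c_j^t$ height $t$, each $b_i$ height $L$, and all other nodes height $0$.

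\begin{lemma}\label{lem:gadget}
Let $L\ge0$. The diameter of $F_L$ is $L+2$ if every row is hit, and at least $L+3$ otherwise. The radius of $F^+_L$ is $L+2$ if some row is hit, and at least $L+3$ otherwise.
\end{lemma}

\begin{proof}
In either graph, a path from $a_i$ to $b_k$ contains at least $L$ wire edges. Its first and last edges are distinct and are not wire edges. If it has no further edges, then it follows a single wire $j$, and $j\in A_i\cap B_k$. Thus $d(a_i,b_k)=L+2$ if $A_i\cap B_k\ne\emptyset$, and $d(a_i,b_k)\ge L+3$ otherwise.

We claim that all other pairs in $F_L$ are at distance at most $L+2$. Any two wire nodes lie on a closed walk of length $2L+2$, so they are at distance at most $L+1$. Every remaining node is adjacent to a wire node, so it is within $L+2$ of all wire nodes. The nodes $a_i$ have a common neighbor, as do the nodes $b_i$, and as do the padding nodes. A padding node is within $3\le L+2$ of each $a_i$, and it is within $L+2$ of each $b_i$ by the wire $*_B$. This proves the claim, and with it the statement about the diameter.

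In $F_L^+$, every path into the tail passes through some $a_i$. Hence $z_{L+1}$ is at distance exactly $L+2$ from each $a_i$, and at distance at least $L+3$ from every other node of $F_L$. Also, every tail node is at distance at least $L+3$ from $b_1$. So only the nodes $a_i$ can have eccentricity below $L+3$. By the above, $\ecc(a_i)=L+2$ if row $i$ is hit, and $\ecc(a_i)\ge L+3$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exactLB}]
Let $T=\lfloor c\cdot\min\{m^{1/3},n^{1/2}\}\rfloor$ for a small constant $c>0$, and set $M=T^2$ and $N=L=T$. Then $|\Lambda|=O(T)$, so without padding $F_L$ and $F_L^+$ have $O(T^2)$ nodes and $O(T^3)$ edges. For small enough $c$, these numbers are at most $n$ and $m/2$, respectively. We pad to exactly $n$ nodes, which adds at most $n\le m/2$ edges.

Lemma~\ref{lem:simulation} applies with $n_+=O(T^2)$. Suppose that an algorithm computes the diameter or the radius in $t\le T/2$ rounds. By Lemma~\ref{lem:gadget}, the output of $a_1$ solves one of the two problems of Theorem~\ref{thm:cc}. Hence $t\,T^2\log^2n=\Omega(MN)=\Omega(T^3)$, and so $t=\Omega(T/\log^2n)$.
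\end{proof}

\subsection{Upper Bound}\label{sec:exactUB}

\exactUB*

Everything in this subsection is deterministic. We fix an integer $T$ with $1\le T\le n$, which will be our running time up to polylogarithmic factors. We start with a sparse cover in the sense of Awerbuch and Peleg~\cite{AP90}, which we obtain from a network decomposition.

\begin{theorem}[\cite{RG20}]\label{thm:decomposition}
In $\tO(1)$ rounds of the local network, one can deterministically partition a graph into clusters of weak diameter $\tO(1)$, and color the clusters with $O(\log n)$ colors so that adjacent clusters have different colors.
\end{theorem}

\begin{lemma}\label{lem:cover}
In $\tO(T)$ rounds one can compute \emph{cores} $K_i$, \emph{regions} $X_i\supseteq K_i$ and sets of \emph{portals} $P_i\subseteq X_i$, indexed by a set $I\subseteq[n]$, with the following properties.
\begin{enumerate}
\item The cores partition $V$. Every region has at least $T$ nodes and weak diameter $\tO(T)$. Every node lies in $O(\log n)$ regions.
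\item $|K_i|/T\le|P_i\cap K_i|$ and $|P_i|\le3|X_i|/T$.
\item A path that starts in $K_i$ and leaves $X_i$ visits $P_i\setminus K_i$ before it first leaves $X_i$.
\end{enumerate}
Every node of $X_i$ knows $i$, $K_i$, $P_i$ and the weighted graph $G[X_i]$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:decomposition} to the graph that joins all pairs within $2T$ hops, simulating each round by $2T$ rounds. The cores are the clusters, each indexed by its smallest identifier. Let $X_i=\{u\mid\hop(u,K_i)\le T\}$. Cores of the same color are more than $2T$ hops apart, so their regions are disjoint. Since $G$ is connected, $|X_i|\ge T$. This gives the first property.

The $T$ layers $\{u\mid\hop(u,K_i)=j\}$, for $j\in[T]$, are disjoint subsets of $X_i\setminus K_i$. Let $P_i$ consist of a smallest layer, which may be empty, and $\lceil|K_i|/T\rceil$ nodes of $K_i$. Then $|P_i|\le2|X_i|/T+1\le3|X_i|/T$. Along a path, $\hop(\cdot,K_i)$ changes by at most one per step, so a path from $K_i$ meets every layer before it leaves $X_i$. All these sets are found by flooding the local network for $\tO(T)$ rounds and breaking ties by identifiers.
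\end{proof}

Let $P=\bigcup_iP_i$. Since $\sum_i|X_i|=\tO(n)$ and no $P_i$ is empty,
\begin{equation}\label{eq:count}
|P|\ge n/T\qquad\text{and}\qquad |I|,\,|P|\le\sum_i|P_i|=\tO(n/T).
\end{equation}
Let $d_i$ be the distance in $G[X_i]$, taken to be infinite if an argument lies outside $X_i$. Let $i(v)$ be the index of the core that contains $v$. The \emph{level} of region $i$ is $\lfloor\log|X_i|\rfloor$, and the level of a node $v$ is that of region $i(v)$. Two regions are \emph{near} if they intersect, and \emph{far} otherwise. Two nodes $v,u$ are near or far according to the regions $i(v),i(u)$.

\begin{lemma}\label{lem:identities}
Let $v\in K_i$ and $u\in K_j$. Then
\begin{equation}\label{eq:one}
d(v,u)=\min\Big\{d_i(v,u),\ \min_{p\in P_i}\big(d_i(v,p)+d(p,u)\big)\Big\}.
\end{equation}
If $d(v,u)<d_i(v,u)$, the minimum is attained at some $p$ with $d(p,u)<d(v,u)$. If $v$ and $u$ are far, then
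\begin{equation}\label{eq:two}
d(v,u)=\min_{p\in P_i,\ q\in P_j}\big(d_i(v,p)+d(p,q)+d_j(u,q)\big).
\end{equation}
\end{lemma}

\begin{proof}
Every finite term on the right-hand sides is the length of a walk from $v$ to $u$. Take a shortest path from $v$ to $u$. If it stays in $X_i$, then $d(v,u)=d_i(v,u)$. Otherwise it reaches some $p\in P_i\setminus K_i$ within $X_i$. Then $d(v,u)=d_i(v,p)+d(p,u)$, and $d_i(v,p)>0$ because $p\ne v$. If $v$ and $u$ are far, then $u\notin X_i$, so the second case occurs. Moreover $p\notin X_j$, and applying \eqref{eq:one} to $u$ and $p$ gives \eqref{eq:two}.
\end{proof}

Between any two steps of our algorithms, the nodes flood their entire states over the local network for $\tO(T)$ rounds. Each node thereby learns everything known in the regions that contain it, and in the regions near those. We can therefore treat a region as a single machine, whose bandwidth is given by the next lemma.

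\begin{lemma}[Pooling]\label{lem:pool}
An access takes $\tO(T)$ rounds if every node issues $\tO(T)$ requests, every portal issues $\tO(T^2)$ further requests, and every region $i$ issues $\tO(T|X_i|)$ requests.
\end{lemma}

\begin{proof}
Each portal $p$ hands its requests to the first region $i$ with $p\in P_i$. This adds $|P_i|\cdot\tO(T^2)=\tO(T|X_i|)$ requests to region $i$. Each region divides its requests evenly among its nodes. A node lies in $O(\log n)$ regions, so it has $\tO(T)$ requests in total. We apply Lemma~\ref{lem:table} and flood the answers.
\end{proof}

For the rest of this subsection we assume that $n=O(T^3)$, so that $\sum_i|P_i|=\tO(T^2)$. The \emph{directory} lists, for each region $i$, the size $|X_i|$, the number $m_i$ of edges of $G[X_i]$, and the set $P_i$. It also lists $i(p)$ for each portal $p$. It has $\tO(T^2)$ words, and we broadcast it in $\tO(T)$ rounds by Theorem~\ref{thm:broadcast}.

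We next compute all distances to portals. As in~\cite{CLP21a}, we proceed from the strongest machines to the weakest.

\begin{lemma}\label{lem:portals}
If $n=O(T^3)$, then in $\tO(T)$ rounds every node $v$ can learn $d(v,p)$ for all $p\in P$, and $d(v,u)$ for all nodes $u$ near $v$.
\end{lemma}

\begin{proof}
We first let every portal learn its distances to all portals. We handle the $O(\log n)$ levels in decreasing order. At level $\ell$, let $P^+$ be the set of portals of level above $\ell$, which already know their distances, and let $P^-=P\setminus P^+$. We perform one access with the following requests.
\begin{itemize}
\item Each $u\in P^+$ writes $d(u,q)$ for all $q\in P$. Each portal $t$ of level $\ell$ reads $d(u,t)$ for all $u\in P^+$. This is $\tO(T^2)$ requests per portal.
\item Each region $j$ writes $d_j(q,p)$ for all $q\in P\cap K_j$ and $p\in P_j$. This is at most $|P||P_j|=\tO(T|X_j|)$ requests.
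\item Each region $i$ of level $\ell$ reads $d_{i(q)}(q,p)$ for all $q\in P^-$ and $p\in P_{i(q)}$. Here $|P_{i(q)}|\le6\cdot2^\ell/T$, so this is $\tO(T2^\ell)=\tO(T|X_i|)$ requests.
\end{itemize}
By Lemma~\ref{lem:pool}, the access takes $\tO(T)$ rounds.

Let $t$ be a portal of level $\ell$. It also knows $d_{i(q)}(q,t)$ for every portal $q$, because this value is infinite unless $t\in X_{i(q)}$. It builds a directed graph on $P$ and a new sink $t^*$. Each $u\in P^+$ has an arc to $t^*$ of length $d(u,t)$. Each $q\in P^-$ has an arc to $t^*$ of length $d_{i(q)}(q,t)$, and an arc to every $p\in P_{i(q)}$ of length $d_{i(q)}(q,p)$.

We claim that the distance from any $q\in P$ to $t^*$ is $d(q,t)$. It is at least $d(q,t)$, since arcs of finite length correspond to walks in $G$. The converse is immediate for $q\in P^+$. For $q\in P^-$ it follows from Lemma~\ref{lem:identities} by induction on $d(q,t)$. Thus $t$ learns its distances to all portals.

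After the last level, every portal writes its distances, and each region $i$ reads the $\tO(T|X_i|)$ distances between $P_i$ and $P$. By \eqref{eq:one}, each $v\in K_i$ obtains its distances to all portals. After flooding, $v$ also knows $d(p,u)$ for every $p\in P_i$ and every $u$ near $v$. It obtains $d(v,u)$ by \eqref{eq:one}.
\end{proof}

The following lemma computes all distances inside a small part of the graph.

\begin{lemma}\label{lem:small}
Let $n=O(T^3)$, and let $J\subseteq I$ be known to all nodes, with $\sum_{j\in J}|X_j|=\tO(T^2)$. Let $U=\bigcup_{j\in J}K_j$. In $\tO(T)$ rounds, all nodes can learn $U$, and every $v\in U$ can learn $d(v,u)$ for all $u\in U$.
\end{lemma}

\begin{proof}
We broadcast $U$, which has $\tO(T^2)$ nodes, and apply Lemma~\ref{lem:portals}. Each $u\in U$ writes its distances to $\bigcup_{j\in J}P_j$, which has $\tO(T)$ nodes. Each region $j\in J$ reads the $|P_j||U|=\tO(T|X_j|)$ distances between $P_j$ and $U$. The nodes of $K_j$ then apply \eqref{eq:one}.
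\end{proof}

\detAPSP*

\begin{proof}
Apply Lemma~\ref{lem:small} with $T=\lceil\sqrt n\rceil$ and $J=I$.
\end{proof}

We can now prove Theorem~\ref{thm:exactUB}. Algorithm~\ref{alg:exact} lists the steps.

\begin{algorithm}
\caption{Exact Eccentricities}\label{alg:exact}
Set $T=\lceil m^{1/3}\rceil$. Compute the regions and broadcast the directory.

Compute the distances to all portals, and between all near pairs.

Group regions of equal level into teams. Compute all distances within the union $U$ of the cores that are left over.

Each team reads the sketches of its own and all lower levels, and the rows of $U$, dividing them among its members.

Each member evaluates \eqref{eq:two} on its far pairs, and reports to every node the largest distance found for it.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exactUB}]
If $m\ge n^{3/2}$, we use Corollary~\ref{cor:apsp}. Otherwise let $T=\lceil m^{1/3}\rceil$. As $G$ is connected, $n+m=O(T^3)$. We apply Lemma~\ref{lem:portals}, which handles all near pairs.

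\paragraph{Sketches.} The \emph{row} of a node $v\in K_i$ consists of $v$, $i$ and the values $d_i(v,p)$ for $p\in P_i$. All rows of $K_i$ can be listed in $O(|X_i|^2/T)$ words. They can also be computed from the directory, $K_i$ and $G[X_i]$, and the last two take $O(|X_i|+m_i)$ words. The \emph{sketch} of region $i$ is the shorter of these two descriptions. We pad it to a fixed constant times
\[
w_i=\big\lceil\min\{|X_i|^2/T,\ |X_i|+m_i\}\big\rceil
\]
words, so that its length is determined by the directory. We have
\begin{equation}\label{eq:sketch}
|X_i|\le w_i=O(|X_i|^2/T),\qquad w_i=O(T|X_i|),\qquad\sum_iw_i=\tO(T^3).
\end{equation}
The first statement uses $|X_i|\ge T$. The second holds because the minimum of two numbers is at most their geometric mean, and $|X_i|+m_i=O(T^3)$. The third holds because every node and every edge lies in $O(\log n)$ regions.

\paragraph{Teams.} Consider a level $\ell$ that occurs, and write $\sigma=2^\ell$ and $k=\lceil T^2/\sigma\rceil$. Note that $\sigma>T/2$. We divide the regions of this level, in order of their indices, into \emph{teams} of exactly $k$ regions, with fewer than $k$ regions left over. Every node computes this division from the directory.

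The leftover regions of this level have total size at most $2\sigma(k-1)<2T^2$. Let $J$ be the set of leftover regions of all levels, and let $U$ be the union of their cores. Then $|U|=\tO(T^2)$ and $\sum_{j\in J}|P_j|=\tO(T)$, and the row of a node of $U$ has $O(T)$ words. We apply Lemma~\ref{lem:small}, which handles all pairs within $U$.

\paragraph{Dividing the work.} Fix a team $\Gamma$ of level $\ell$, with $\sigma$ and $k$ as above, and let $V_\Gamma$ be the union of its cores. The team has two kinds of \emph{items}. The sketch of each region $j\notin J$ of level at most $\ell$ is an item of weight $w_j$. The row of each node of $U$ is an item of weight $T$. By \eqref{eq:sketch}, every item has weight $O(\sigma T)$, and the total weight is $\tO(T^3)$.

We go through the items in a fixed order, and give each to the member of $\Gamma$ that has received the least weight so far. Every member ends with weight at most
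\[
\tO(T^3)/k+O(\sigma T)=\tO(\sigma T).
\]
This assignment depends only on the directory and on $U$, so it needs no communication.

\paragraph{Collecting the data.} Fix a member of $\Gamma$. Let $I'$ be the set of regions $j$ such that this member has received the sketch of $j$, or the row of a node of $K_j$. Let $V'$ be the set of nodes whose rows are given by its items. The member reads
\begin{enumerate}
\item[(a)] its own items,
\item[(b)] the sketches of all regions of $\Gamma$,
\item[(c)] the distance $d(p,q)$, for all $i\in\Gamma$, $j\in I'$, $p\in P_i$ and $q\in P_j$,
\item[(d)] one bit telling whether $i$ and $j$ are near, for all $i\in\Gamma$ and $j\in I'$.
\end{enumerate}
We show that this is $\tO(\sigma T)$ words. For (a), this was shown above. For (b), if $\sigma\ge T^2$ then $k=1$, and the single sketch has $O(\sigma T)$ words. If $\sigma<T^2$ then $k\le2T^2/\sigma$, and each of the $k$ sketches has $O(\sigma^2/T)$ words, for a total of $O(\sigma T)$.

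For (c), we count the portals on each side. Since $k\sigma\le T^2+\sigma$,
\[
\sum_{i\in\Gamma}|P_i|\le6k\sigma/T=O\big(\max\{\sigma,T^2\}/T\big).
\]
On the other side, $|P_j|\le3w_j/T$, so the regions of $I'\setminus J$ have $\tO(\sigma)$ portals in total. The regions of $J$ have $\tO(T)=\tO(\sigma)$ portals. Also, all regions together have only $\tO(T^2)$ portals. Therefore
\[
\sum_{j\in I'}|P_j|=\tO\big(\min\{\sigma,T^2\}\big).
\]
The product of the two sums is $\tO(\sigma T)$, as required. Since no portal set is empty, this product also bounds (d).

In the same access, every region $i$ writes its sketch and one bit for each region, which is $O(w_i)+|I|=\tO(T|X_i|)$ words. It knows these bits because each of its nodes knows the regions containing that node. Every node of $U$ writes its row, and every portal writes its $\tO(T^2)$ distances to portals. A region belongs to at most one team, so the access takes $\tO(T)$ rounds by Lemma~\ref{lem:pool}.

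\paragraph{Reporting the maxima.} Using \eqref{eq:two}, the member computes $d(v,u)$ for every far pair with $v\in V_\Gamma$ and $u\in V'$. For each node that occurs in such a pair, it writes, under the identifier of that node, the largest distance that it computed for the node. Since $w_j\ge|X_j|$, the number $|V_\Gamma|+|V'|$ is at most the total weight of (a) and (b), which is $\tO(\sigma T)$. Every node reads its own key. This access also takes $\tO(T)$ rounds.

Each node $v$ outputs the maximum of the value that it read and of the distances from $v$ that it learned in Lemmas~\ref{lem:portals} and~\ref{lem:small}. All these numbers are true distances from $v$. It remains to check that every pair is taken into account at both of its endpoints. This is clear for near pairs and for pairs within $U$. Any other pair is far, and we can name its nodes $v,u$ so that $v\notin U$, and either $u\in U$ or the level of $u$ is at most that of $v$. Then $v\in V_\Gamma$ for some team $\Gamma$, and the row of $u$ is given by an item of $\Gamma$. The member that received this item computes $d(v,u)$ and includes it in its reports to both nodes.

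Thus every node $v$ outputs $\ecc(v)$ after $\tO(T)$ rounds. Two aggregations give $D$ and $R$.
\end{proof}

\section{Approximations}\label{sec:approx}

\subsection{Lower Bounds}

\approxLB*

We make the wires long in hops but negligible in weight. Suppose that every edge of a connected $n$-node graph is either \emph{light} or has a \emph{label} $\lambda\in\{1,2\}$. We give light edges weight $1$, and edges with label $\lambda$ weight $\lambda n^2$. The \emph{quotient} $Q$ is obtained by contracting all light edges and using the labels as lengths. A shortest path of $Q$ lifts to a path with fewer than $n$ light edges, so
\[
n^2\,d_Q(u,v)\le d(u,v)\le n^2\,d_Q(u,v)+n.
\]
The same bounds follow for eccentricities, for the diameter and for the radius. Hence, for constants $0<a<b$ and large $n$, a $(b/a-\eps)$-approximation of such a quantity distinguishes the value at most $a$ in $Q$ from the value at least $b$ in $Q$.

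\begin{proof}[Proof of Theorem~\ref{thm:approxLB}]
For part (i), we use the graphs and the parameters from the proof of Theorem~\ref{thm:exactLB}, with light wire edges and light padding edges. In each case we show that the outputs at height $0$ solve one of the problems of Theorem~\ref{thm:cc}. The bound then follows exactly as in that proof.

\paragraph{Diameter and radius.} For the diameter, we take $F_L$ and give all remaining edges label $1$. The quotient is $F_0$, up to parallel edges. For the radius, we take $F_L^+$, make the last $L$ edges of the tail light as well, and give all remaining edges label $1$. The quotient is then $F_0^+$. In both cases Lemma~\ref{lem:gadget} gives a gap of $2$ versus $3$.

\paragraph{Eccentricities.} We take $F_L$, give label $1$ to the edges at the nodes $a_i$, and give label $2$ to the edges at the nodes $b_i$ and to the clique edges. In the quotient, each wire $j$ is a single node $c_j$, and distinct nodes $c_j$ are at distance $2$. The node $a_i$ is within $2$ of every $a_k$, and within $3$ of every $c_j$. If $A_i\cap B_k\ne\emptyset$, then $d_Q(a_i,b_k)=3$. Otherwise a path from $a_i$ to $b_k$ has a first edge of length $1$ and a last edge of length $2$, and between them it joins two distinct nodes $c_j$. Its length is then at least $5$. So $\min_i\ecc(a_i)$ in the quotient is $3$ if some row is hit, and at least $5$ otherwise. All nodes $a_i$ have height $0$, which completes part (i).

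\paragraph{Ratios below $2$.} For part (ii) we follow the constructions of~\cite{HP15,KS20} for the diameter and of~\cite{ACDEV20} for the radius. Let $T=\lfloor c\cdot\min\{m^{1/4},n^{1/3}\}\rfloor$ and $M=N=T^2$. Take light wires $u_1,\dots,u_M,v_1,\dots,v_N$, each with $L=T$ edges and with heights as before. Join their endpoints by one clique at height $0$ and one clique at height $L$. The edge $u_iv_j$ has label $1+x_{ij}$ at height $0$ and label $1+y_{ij}$ at height $L$. All edges $u_iu_{i'}$ have label $1$. All edges $v_jv_{j'}$ have label $\lambda$.

This uses $O(T^3)$ nodes and $O(T^4)$ edges, which are at most $n$ and $m/2$ for small $c$. We pad to $n$ nodes with leaves of height $0$, attached by light edges to the first node of the wire $u_1$. In the quotient all distances between distinct nodes are $1$ or $2$, and $d_Q(u_i,v_j)=2$ if and only if $x_{ij}=y_{ij}=1$.

If $\lambda=1$, the diameter of the quotient is $2$ when some row is hit, and $1$ otherwise. If $\lambda=2$, every $v_j$ has eccentricity $2$, so the radius is $2$ when every row is hit, and $1$ otherwise. Here $n_+=O(T^3)$. By Lemma~\ref{lem:simulation} and Theorem~\ref{thm:cc}, an algorithm with $t\le T/2$ rounds satisfies $t\,T^3\log^2n=\Omega(T^4)$. Hence $t=\Omega(T/\log^2n)$. The bound carries over to eccentricities, since they give the diameter in $\tO(1)$ more rounds.
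\end{proof}

\subsection{\texorpdfstring{$3/2$}{3/2}-Approximation in General Graphs}

Both of our approximation algorithms compute a function of the following kind. Its first two conditions are the usual estimates from a set of sources, as in~\cite{RV13,CLRSTV14}.

\begin{definition}[Estimator]\label{def:estimator}
Let $S\subseteq V$ be nonempty, let $r(v)=d(v,S)$, and let $\eta\ge0$. A function $f$ on $V$ is an \emph{$\eta$-estimator} for $S$ if $f(v)\le\ecc(v)$ for all $v$, and for all $v,u\in V$ and $s\in S$,
\begin{enumerate}
\item[(E1)] $f(v)+\eta\ge d(v,s)$,
\item[(E2)] $f(v)+\eta\ge\ecc(s)-d(v,s)$,
\item[(E3)] $f(v)+\eta\ge\min\{d(v,u),\ r(v)+r(u)\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:estimator}
An $\eta$-estimator $f$ satisfies $f(v)\ge\frac35\ecc(v)-\eta$ for all $v$, $\max_vf(v)\ge\frac23D-\eta$, and $\min_vf(v)\ge\frac23R-\eta$.
\end{lemma}

\begin{proof}
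Write $g=f+\eta$. Fix $v$, let $u$ be a node farthest from $v$, and let $s_v,s_u\in S$ be closest to $v,u$, respectively. We show that $g(v)\ge\frac35\ecc(v)$, that $g(v)\ge\frac23R$, and that $\max\{g(v),g(u)\}\ge\frac23\ecc(v)$. The lemma follows, taking $\ecc(v)=D$ in the last inequality.

All three are clear if $g(v)\ge\ecc(v)$. Otherwise $g(v)<d(v,u)$, and (E3), (E1) and (E2) give, respectively,
\[
g(v)\ge r(v)+r(u),\qquad g(v)\ge d(v,s_u)\ge\ecc(v)-r(u),\qquad g(v)\ge\ecc(s_v)-r(v).
\]
Their sum is $3g(v)\ge\ecc(v)+\ecc(s_v)\ge2R$. The sum of the first two is
\[
2g(v)\ge\ecc(v)+r(v).
\]
Since $\ecc(s_v)\ge\ecc(v)-r(v)$, the third gives $g(v)\ge\ecc(v)-2r(v)$, and so $5g(v)\ge3\ecc(v)$. Finally, (E1) gives $g(u)\ge d(u,s_v)\ge\ecc(v)-r(v)$, and so $2g(v)+g(u)\ge2\ecc(v)$.
\end{proof}

\denseUB*

\begin{proof}
Let $T=\lceil n^{1/3}\rceil$. We compute the regions, apply Lemma~\ref{lem:portals}, and take $S=P$. Each node $v$ now knows $r(v)$. We make $\ecc(p)=\max_vd(v,p)$ known to everyone for all $p\in P$, and likewise $\rho_j=\max_{u\in K_j}r(u)$ for all $j\in I$. These are $\tO(T^2)$ maxima, so this takes $\tO(T)$ rounds by Theorem~\ref{thm:broadcast}. Each node $v$ then sets $f(v)$ to the largest of the following numbers:
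\begin{itemize}
\item $d(v,p)$ and $\ecc(p)-d(v,p)$, for $p\in P$;
\item $d(v,u)$, for the nodes $u$ near $v$;
\item $r(v)+\rho_j$, for the regions $j$ that are far from $i(v)$.
\end{itemize}
The numbers in the first two items are at most $\ecc(v)$, by the triangle inequality. By \eqref{eq:two}, every far pair satisfies $d(v,u)\ge r(v)+r(u)$, so the same is true of the third item. The first item ensures (E1) and (E2) with $\eta=0$. The second ensures (E3) for near pairs, and the third ensures it for far pairs.

Hence $f$ is a $0$-estimator. By Lemma~\ref{lem:estimator}, the values $f(v)$, their maximum and their minimum are the required approximations.
\end{proof}

\subsection{\texorpdfstring{$(3/2+\eps)$}{(3/2+eps)}-Approximation in Sparse Graphs}

\sparseUB*

We may now have too many portals to broadcast the directory. We rely instead on approximate SSSP. By a \emph{$\delta$-estimate} of $d(s,v)$ we mean an integer $\td(s,v)$ with $d(s,v)\le\td(s,v)\le(1+\delta)d(s,v)$.

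\begin{theorem}[\cite{Sch23,CHLS24}]\label{thm:sssp}
Given a source $s$, a deterministic \hybrid algorithm lets every node $v$ learn a $\delta$-estimate of $d(s,v)$ in $\tO(1)$ rounds.
\end{theorem}

We run many copies of this algorithm on a smaller graph, as is done for skeleton graphs in~\cite{Sch23,CHLS24}. Our sources may be crowded together, so we let a source that is not a portal take part only in its own copy.

\begin{lemma}\label{lem:multisource}
Let $T\le\lceil\sqrt n\rceil$, and let $S$ be any set of $\tO(T^2)$ nodes. In $\tO(T)$ rounds, every node $v$ can learn $\delta$-estimates of $d(s,v)$ for all $s\in S$.
\end{lemma}

\begin{proof}
We broadcast $S$, apply Lemma~\ref{lem:cover}, number the portals by Lemma~\ref{lem:table}, and make $|P|$ known to all nodes. For $s\in S$, let $H_s$ be the graph on $P\cup\{s\}$ in which distinct nodes $a,b$ are joined by an edge of weight $\min_id_i(a,b)$ whenever this is finite. If $s\notin P$, it takes the number $|P|+1$. Each node of $H_s$ knows its incident edges.

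Edges of $H_s$ correspond to paths in $G$. Conversely, Lemma~\ref{lem:identities} and induction on $d(a,b)$ show that any two nodes $a,b$ of $H_s$ are joined in $H_s$ by a path of length at most $d(a,b)$. So $H_s$ is connected and preserves distances. By \eqref{eq:count} it has $\Omega(\sqrt n)$ nodes, and so its weights are polynomial in its size.

We simulate the algorithm of Theorem~\ref{thm:sssp} on all graphs $H_s$ together, one round at a time. Neighbors in $H_s$ share a region, so flooding delivers all local messages. For the global messages, each sender writes its message under a key consisting of $s$ and the number of the receiver, and each node of $H_s$ reads its own key. Values are combined by taking the multiset union and keeping the first $\kappa$ messages in a fixed order. A portal issues $\tO(|S|)=\tO(T^2)$ requests, and any other source issues $\tO(1)$. By Lemma~\ref{lem:pool}, each of the $\tO(1)$ simulated rounds takes $\tO(T)$ rounds.

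Finally, each node $v\in K_i$ evaluates \eqref{eq:one} with $u=s$, using the estimates $\td(s,p)$ in place of $d(p,s)$. The result is a $\delta$-estimate of $d(s,v)$.
\end{proof}

\begin{algorithm}
\caption{Approximate Eccentricities in Sparse Graphs}\label{alg:sparse}
Set $T=\lceil m^{1/4}\rceil$. Sample each edge with probability $\min\{1,c\ln n/T^2\}$, for a large constant $c$. Let $S_0$ be the set of endpoints of sampled edges.

Compute $\delta$-estimates from $S_0$. Find a node $w$ that maximizes $\tilde r(w)=\min_{s\in S_0}\td(s,w)$.

Compute $\delta$-estimates from $w$. Let $Z=\{z\mid\td(w,z)<\tilde r(w)/(1+\delta)\}$.

Let $S$ consist of $S_0$, $w$, and all endpoints of edges incident to $Z$.

Compute $\delta$-estimates from $S$. Make $\tilde e(s)=\max_v\td(s,v)$ known to everyone, for all $s\in S$.

Each node $v$ sets $f(v)=\max_{s\in S}\max\big\{\frac{\td(s,v)}{1+\delta},\ \frac{\tilde e(s)}{1+\delta}-\td(s,v)\big\}$.
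\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sparseUB}]
We run Algorithm~\ref{alg:sparse} with a small rational constant $\delta$.

\paragraph{Running time.} By a Chernoff bound, $S_0$ is nonempty and $|S_0|=\tO(T^2)$, w.h.p. For each node $a$, order the edges by the distance from $a$ to their closer endpoint. By a union bound, w.h.p.\ one of the first $T^2$ edges in each of these $n$ orders is sampled. Every $z\in Z$ satisfies
\[
d(w,z)<\tilde r(w)/(1+\delta)\le d(w,S_0).
\]
So in the order of $w$, the edges incident to $Z$ precede all sampled edges, and there are fewer than $T^2$ of them. Thus $|S|=\tO(T^2)$. By Lemma~\ref{lem:multisource} and Theorem~\ref{thm:broadcast}, the algorithm takes $\tO(T)$ rounds.

\paragraph{Approximation ratio.} We show that $f$ is a $3\delta D$-estimator for $S$. For $s\in S$, the two terms in the definition of $f(v)$ satisfy
\begin{align*}
d(s,v)-\delta D&\le\frac{\td(s,v)}{1+\delta}\le d(s,v),\\
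\ecc(s)-d(s,v)-2\delta D&\le\frac{\tilde e(s)}{1+\delta}-\td(s,v)\le\ecc(s)-d(s,v).
\end{align*}
This gives $f(v)\le\ecc(v)$, (E1) and (E2). For $v\in S$, condition (E3) follows from (E2) with $s=v$.

Let $v\notin S$ and $u\in V$. Then $v\notin Z$. Let $y$ be the first node outside $Z$ on a shortest path from $w$ to $v$. Either $y=w$ or $y$ has a neighbor in $Z$, so $y\in S$ and $d(y,v)\ge r(v)$. Since $y\notin Z$, and by the choice of $w$,
\[
d(w,y)\ge\frac{\tilde r(w)}{(1+\delta)^2}\ge\frac{\tilde r(u)}{(1+\delta)^2}\ge\frac{r(u)}{(1+\delta)^2}\ge r(u)-2\delta D.
\]
As $w\in S$, we get $f(v)\ge d(w,v)-\delta D\ge r(u)+r(v)-3\delta D$. This proves (E3).

Now apply Lemma~\ref{lem:estimator}, using $3\delta D\le6\delta R$. We obtain $f(v)\ge(\frac35-6\delta)\ecc(v)$, $\max_vf(v)\ge(\frac23-6\delta)D$ and $\min_vf(v)\ge(\frac23-6\delta)R$. Choosing $\delta$ small enough in terms of $\eps$ completes the proof.
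\end{proof}

\appendix

\section{Auxiliary Algorithms in \texorpdfstring{\hybrid}{Hybrid}}

\subsection{Deterministic Access to a Shared Table}\label{app:table}

\tableLemma*

\begin{proof}
Each node owns $h$ consecutive slots of an array of length $hn$. It fills them with its requests and with dummy reads, and marks each request with its original slot. A \emph{step} moves $\tO(1)$ words along each pair of a partial permutation of the slots, which is known to everyone in advance. The sending and receiving nodes of a step form a bipartite multigraph of maximum degree at most $h$. By K\H{o}nig's theorem it splits into $h$ matchings, and all nodes compute the same splitting. So a step takes $\tO(h)$ rounds.

We sort the requests by key, placing writes before reads among equal keys. A sorting network~\cite{Bat68} does this in $O(\log^2n)$ steps. Each slot then initializes an accumulator, with the written value for a write and with an added neutral element for a read. For $j=0,1,\dots,\lceil\log(hn)\rceil$, slot $a$ sends its key and its accumulator to slot $a+2^j$, which combines the two accumulators if the keys agree. After iteration $j$, the accumulator of slot $a$ covers exactly the slots in $(a-2^{j+1},a]$ that have its key. At the end, every read holds its answer. Sorting by original slot returns the answers.

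To number $S$, we use the same doubling procedure, with one slot per node, to compute the prefix sums of the indicator vector of $S$.
\end{proof}

\subsection{Ratios Above 2}\label{app:two}

The last row of Table~\ref{tab:results} follows from Theorem~\ref{thm:sssp} and the approximate pseudo-centers of~\cite{ACDEV20}, which build on~\cite{CG20}. Since that reduction was stated for \congest, we include the argument.

\begin{lemma}
A $(2+\eps)$-approximation of all eccentricities of a weighted graph can be computed in $\tO(1)$ rounds in \hybrid, w.h.p.
\end{lemma}

\begin{proof}
We start with $W=V$ and $C=\emptyset$, and repeat the following until $W$ is empty. Add each node of $W$ to $C$ with probability $\min\{1,c\ln n/|W|\}$, and compute $\delta$-estimates from the new members of $C$. Find a node $a$ that maximizes $\min_{s\in C}\td(s,a)$, and call this maximum $\mu$. Compute $\delta$-estimates from $a$, and keep in $W$ only the nodes $z$ with $\td(a,z)<\mu/(1+\delta)$.

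W.h.p., in every iteration and for every node, one of the $\lceil|W|/2\rceil$ members of $W$ closest to that node is sampled. Each surviving node is closer to $a$ than all of $C$, so fewer than half of the nodes of $W$ survive. Hence there are $O(\log n)$ iterations, each with $O(\log n)$ uses of Theorem~\ref{thm:sssp}, w.h.p.

Let $z^*$ be a node of eccentricity $R$. In the iteration that removes $z^*$, we have $\mu\le(1+\delta)\td(a,z^*)\le(1+\delta)^2R$. The value $\mu$ never increases, so this bound also holds at the end. Each node $v$ outputs
\[
f(v)=\max\Big\{\mu,\ \max_{s\in C}\td(s,v)\Big\}\Big/(1+\delta)^2,
\]
which is at most $\ecc(v)$. Every node is within distance $\mu$ of $C$, so $\ecc(v)\le\mu+\max_{s\in C}d(s,v)\le2(1+\delta)^2f(v)$.
\end{proof}

\end{document}
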